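\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T_\e}
\newcommand{\RR}{\mathbf R}
\newcommand{\sn}{\mathsf s}
\newcommand{\tn}{\mathsf t}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{center}
{\bf\large Sharp load condition and optimal error estimates\\ for the homogenization of a periodic layer with contact}
\end{center}
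\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two elastic blocks are joined by a soft $\e$-periodic layer of thickness $\e$. The layer contains cracks and loose inclusions, subject to the Signorini and Tresca conditions. For small data, Griso, Migunova and Orlik proved that a subsequence of the solutions converges weakly to a solution of a two-scale inequality with measure-valued unknowns.

We remove the smallness assumption. The energy is bounded below exactly when friction can balance the axial torque on every inclusion of revolution. In this whole range, equality included, the full sequence converges strongly, and the limit solves a transmission problem with a strongly monotone Lipschitz interface law. For regular data the error is $O(\sqrt\e)$ in $H^1$. It is $O(\e)$ in $L^2$ if the torque condition is strict or if the friction and the load are periodic. Both rates are optimal.
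\end{abstract}

\section{Introduction}
The replacement of a thin layer by a transmission condition has a long history (see e.g.\ \cite{LM}, and \cite{GLP} for recent work on perforated layers). Periodic cracks with unilateral contact are known to produce a nonlinear homogenized law \cite{SP}. Inclusions entirely surrounded by cracks were treated in \cite{Dam,CDO} by means of unilateral Korn inequalities. The special role of solids of revolution goes back to these two papers.

A soft layer with this microstructure was studied by Griso, Migunova and Orlik \cite{GMO}. Their main theorem \cite[Theorem 6.1]{GMO} requires the volume forces, the forces on the inclusions and the initial gaps to be small compared with the friction bound. It gives weak convergence of a subsequence, and the limit rigid displacements of the inclusions are measures. An interface law is derived only in the absence of contact. Later, a regularized Coulomb problem on open cracks was homogenized in \cite{GO}. An error of order $\sqrt\e$ was obtained in \cite{YCC} for Tresca friction on the outer boundary of a composite. There the cell problem is linear and the limit is assumed to be in $H^2$. We know of no earlier error estimate for the problem of \cite{GMO}, where the contact is part of the microstructure.

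In this paper we homogenize that problem for all bounded cell data for which its energy is bounded below. This is a condition on torques only. It is void when no inclusion is a solid of revolution, and it always holds for gravity. We prove strong convergence of the whole sequence and obtain the interface law in the presence of contact (Theorem \ref{main}). For data that are regular in the macroscopic variable we prove (Theorem \ref{rates}) that in the two blocks
$$\|u_\e-u\|_{H^1}\le C\sqrt\e,\qquad \|u_\e-u\|_{L^2}\le C\e,$$
together with estimates in the layer. The domains are only Lipschitz, the cell coefficients are only bounded, and no regularity of the solutions is assumed. Neither exponent can be improved (Proposition \ref{sharp}). The first estimate holds for all admissible loads. The second leaves out one case: a torque that reaches its limit value while the friction or the load varies along the layer.

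The difficulty is that the cell problem is not smooth, and that the energy does not control differences of rigid displacements of the inclusions. We compare $u_\e$ with a different periodic solution in each cell, using exponential weights that are constant on every inclusion. This is a nonlinear version of the decay estimates of Toupin and Agmon \cite{Tou,Ag}. It shows that $u_\e$ almost solves the limit problem. Since the interface law is Lipschitz, the Aubin--Nitsche duality argument can then be used as in linear homogenization \cite{Gr,Sh}.

Section 2 describes the geometry and Section 3 collects the inequalities we need. The interface law is constructed in Section 4. Section 5 contains the load condition and the comparison for fixed $\e$. The limit problem, the error estimates and their optimality are the subject of Section 6.

\subsection{Notations}
\begin{itemize}
\item Displacements take values in $\R^3$, and we omit this from the names of the spaces. The strain tensor is $e(v)$, the space of rigid displacements is $\mathcal R$, and $\odot$ is the symmetrized tensor product. The subscript in $H^1_\Gamma$ means that the trace on $\Gamma$ vanishes.
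\item Numbers $0<\alpha\le M$ are fixed. An \emph{elasticity tensor} is a measurable field $a$ of self-adjoint maps on symmetric $3\times3$ matrices with $\alpha|\tau|^2\le a\tau:\tau\le M|\tau|^2$.
\item Positive constants $c,C$ may depend on the geometry and on the bounds assumed for the data, but not on $\e$, which is always small.
\end{itemize}

\section{Geometric statement of the problem}
We use the setting of \cite{GMO}. Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain and let $L>0$. Set
\begin{gather*}
\Omega=\omega\times(-L,L),\quad \Omega^b=\omega\times(-L,0),\quad \Omega^a=\omega\times(0,L),\quad \Sigma=\omega\times\{0\},\\
\Omega^M_\e=\omega\times(0,\e),\qquad B_\e=\Omega^b\cup\big(\omega\times(\e,L)\big),\qquad B_0=\Omega^b\cup\Omega^a .
\end{gather*}
The structure is clamped on a set $\Gamma\subset\partial\Omega^b\setminus\overline\Sigma$ of positive area.

Let $Y=(0,1)^3$ and $Y'=(0,1)^2$. The inclusions $Y^1,\dots,Y^m$ are Lipschitz domains with connected boundaries $S^j$ and disjoint closures contained in $Y$. Their union is $Y^I$. The open cracks form a compact finite union $S^0$ of oriented Lipschitz surfaces in $Y\setminus\overline{Y^I}$. We put
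$$S=\bigcup_{j=0}^mS^j,\qquad Y^*=Y\setminus S,\qquad Y^0=Y^*\setminus Y^I .$$
As in \cite{GMO}, the matrix $Y^0$ is connected and satisfies Korn's inequality modulo $\mathcal R$, and its one-sided traces are bounded from $H^1(Y^0)$ to $L^2(S)$. The jump across $S$ is $[v]$, with normal and tangential parts $[v]_\nu$ and $[v]_\tau$. On $S^j$, $j\ge1$, the normal $\nu$ points out of $Y^j$ and $[v]$ is the inner trace minus the outer one.

Let $\HH=H^1(Y^*)$, with norm $\|\cdot\|$. Let $\RR\subset\HH$ consist of the fields that vanish on $Y^0$ and are rigid on each inclusion. The seminorm given by
$$|v|_*^2=\|v\|^2_{H^1(Y^0)}+\|e(v)\|^2_{L^2(Y^I)}$$
is equivalent to the norm of $\HH/\RR$. If $v=0$ on $\{y_3=0\}$, then $|v|_*\le C\|e(v)\|_{L^2(Y^*)}$.

Choose $\eta>0$ such that the \emph{core} $Q=(2\eta,1-2\eta)^3$ contains $S\cup Y^I$. Fix a smooth function $\zeta^a(y_3)$ with $\zeta^a=0$ on $[0,1-\eta]$ and $\zeta^a(1)=1$, and put $\zeta^b(y_3)=\zeta^a(1-y_3)$.

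We identify $\xi\in\Z^2$ with $(\xi,0)$, and call $\xi'$ a neighbour of $\xi$, written $\xi'\sim\xi$, if $|\xi'-\xi|_\infty\le1$. Denote
\begin{itemize}
\item $\omega_\xi=(\xi+Y')\cap\e^{-1}\omega$ and $N_\xi=\omega_\xi\times\big((-1,0)\cup(1,2)\big)$;
\item $\Xi_\e=\{\xi\;|\;\omega_\xi=\xi+Y'\}$ and $\Lambda_\e=\omega\setminus\bigcup_{\xi\in\Xi_\e}\e\overline{\omega_\xi}$;
\item $\Xi'_\e$ the set of indices with all their neighbours in $\Xi_\e$, and $\Xi''_\e$ the set of those with all their neighbours in $\Xi'_\e$;
\item $C_\xi=\xi+Y^*$ and $|V|_\xi=|V(\xi+\cdot)|_*$ if $\xi\in\Xi_\e$; otherwise $C_\xi=\omega_\xi\times(0,1)$ and $|V|_\xi=\|V\|_{H^1(C_\xi)}$.
\end{itemize}
Unspecified sums run over the indices with $\omega_\xi\ne\emptyset$, and $\|b\|_\e^2=\e^2\sum_\xi b_\xi^2$.

The cracked body is $\Omega_\e=\Omega\setminus\bigcup_{\xi\in\Xi_\e}\e(\xi+S)$. Removing also the inclusions leaves $\Omega_\e^*$. We write $\check v(y)=v(\e y)$. The unfolding operator (see \cite{CDG,GMO}) is $\T v(x')=\check v(\xi+\cdot)$ for $x'\in\e\omega_\xi$, $\xi\in\Xi_\e$, and $\T v=0$ on $\Lambda_\e$.

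\section{Some inequalities related to the cell and to the layer}
\subsection{Unilateral Korn inequality and free rotations}
Let $g\in L^1(S)$, $g\ge0$, be the initial gap. Define
$$K=\{v\in\HH\;|\;[v]_\nu\le g\text{ on }S\},\qquad \mathcal R^j_0=\{\rho\in\mathcal R\;|\;\rho\cdot\nu=0\text{ on }S^j\},\quad j=1,\dots,m.$$
We regard the elements of $\mathcal R_0^j$ as fields on $Y^j$ extended by zero. The space of \emph{free rotations} is $\RR_0=\bigoplus_j\mathcal R_0^j\subset\RR$.

If $0\ne\rho\in\mathcal R^j_0$, then $\operatorname{div}(\mathbf 1_{Y^j}\rho)=0$, so the flow of $\rho$ preserves the bounded set $Y^j$. Hence $\rho$ is a rotation about an axis of revolution of $Y^j$, and this axis contains the centre of gravity. Rotations about two distinct such axes generate all rotations. Thus $\dim\mathcal R^j_0\le1$ unless $Y^j$ is a ball.

The first lemma is a form of the inequalities of \cite{Dam,CDO}.
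\begin{lemma}\label{korn}
For every $v\in K$ we have $\dist(v,\RR_0)\le C(1+|v|_*)$.
\end{lemma}
\begin{proof}
Take $r\in\RR$ with $\|v-r\|\le C|v|_*$. On $S^j$ we have $r\cdot\nu\le g+|[v-r]|$, and $r\cdot\nu$ has mean zero because $\operatorname{div}r=0$. Hence $\|r\cdot\nu\|_{L^1(S^j)}\le C(1+|v|_*)$. The left-hand side is a norm on $\mathcal R/\mathcal R^j_0$.
\end{proof}

The next inequality will serve when the torque reaches its limit value.
\begin{lemma}\label{hardy}
For $v\in\HH$ and $0\neq\rho\in\mathcal R_0^j$ we have $\displaystyle\int_{S^j}\frac{|[v]|^2}{|\rho|}\le C\frac{\|v\|^2}{\|\rho\|}$.
\end{lemma}
\begin{proof}
Let $A$ be the axis of $\rho$, so that $|\rho(y)|\ge c\|\rho\|\dist(y,A)$. Let $y_0\in A\cap S^j$. Since $S^j$ is Lipschitz, there are a vector $n$ and $c_0>0$ with $\nu\cdot n\ge c_0$ a.e.\ on $S^j$ in a ball centred at $y_0$. Averaging over the rotations about $A$, we may take $n$ parallel to $A$. In this ball $\mathbf 1_{Y^j}$ is non-increasing along every vector $n'$ with $|n'-n|<c_0$. So near $y_0$ the surface $S^j$ avoids a double cone with vertex $y_0$ and axis $A$. By compactness $A\cap S^j$ is finite and
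$$\dist(y,A)^{-1}\le C+C\sum_{y_0\in A\cap S^j}|y-y_0|^{-1}\qquad\text{on }S^j.$$
On each side of $S^j$, apply the trace inequality from $W^{1,1}$ to $L^1$ to $|v|^2/|y-y_0|$. Its $W^{1,1}$ norm near $S^j$ is at most $C\|v\|^2$, by Hardy's inequality in dimension three. For a ball the constant does not depend on $A$, by symmetry.
\end{proof}

\subsection{Korn and trace inequalities for the layer}
For $v\in H^1_\Gamma(\Omega_\e)$, the Korn inequality of \cite[Proposition 3.4]{GMO} reads, after rescaling,
\begin{equation}\label{layerkorn}
\|v\|^2_{H^1(B_\e)}+\e^2\sum_\xi|\check v|_\xi^2\le C\Big(\|e(v)\|^2_{L^2(B_\e)}+\e^2\sum_\xi\|e(\check v)\|^2_{L^2(C_\xi)}\Big).
\end{equation}
For $t\in\{0,\e\}$ and $v\in H^1_\Gamma(B_t)$ set
$$v^b=v(\cdot,0^-),\qquad \gamma_tv=\big(v^b,v(\cdot,t^+)\big),\qquad \jp v_t=v(\cdot,t^+)-v^b.$$
The Korn and trace inequalities in the two blocks give
\begin{equation}\label{block}
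\|v\|_{H^1(B_t)}\le C\big(\|e(v)\|_{L^2(B_t)}+\|\jp v_t\|_{L^2(\omega)}\big),\qquad \|\gamma_tv\|_{L^4(\omega)}\le C\|v\|_{H^1(B_t)}.
\end{equation}

Let $\kappa>0$ be the constant that will be fixed in Lemma \ref{local}. Put $\varpi(x')=\exp\big(-\kappa\dist(x',\partial\omega)/(2\e)\big)$ and $\varpi_\xi=\varpi(\e\xi)$. We measure $v\in H^1_\Gamma(B_\e)$ near the layer and near its edge by
$$\sn(v)=\|\nabla v\|_{L^2(\omega\times((-\e,0)\cup(\e,2\e)))},\qquad \tn(v)=\|\varpi\,\gamma_\e v\|_{L^2(\omega)},\qquad n_\xi(v)=\|\check v\|_{H^1(N_\xi)}.$$
By scaling, integration along vertical segments and H\"older's inequality,
\begin{equation}\label{st}
\begin{gathered}
\e^2\sum_\xi\|\nabla\check v\|^2_{L^2(N_\xi)}=\e\,\sn(v)^2,\qquad \tn(v)\le C\e^{1/4}\|v\|_{H^1(B_\e)},\\
\|n(v)\|_\e\le C\|v\|_{H^1(B_\e)},\qquad \|\varpi\, n(v)\|_\e\le C\big(\sqrt\e\,\sn(v)+\tn(v)\big).
\end{gathered}
\end{equation}
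A field $V$ given above and below the rescaled layer is lifted into it by
$$\mathcal LV(y)=\zeta^b(y_3)V(y',-y_3)+\zeta^a(y_3)V(y',2-y_3),\qquad 0<y_3<1.$$
The lifting has the traces of $V$, vanishes on the cores, and satisfies $|\mathcal LV|_\xi\le C\|V\|_{H^1(N_\xi)}$.

\subsection{Regularity near the interface}
Let $a^B$ be the elasticity tensor of the blocks, equal to $a^b$ in $\Omega^b$ and to $a^a$ in $\Omega^a$.

We use the following result \cite[Theorem 1.1]{GSS}. Let $\mathcal O$ be a bounded Lipschitz domain and $a$ a periodic H\"older continuous elasticity tensor on $\R^3$. For every $h\in L^2(\partial\mathcal O)$ orthogonal to $\mathcal R$, the problem $\operatorname{div}(ae(v))=0$ in $\mathcal O$, $ae(v)\nu=h$ on $\partial\mathcal O$, has a solution with $\|(\nabla v)^*\|_{L^2(\partial\mathcal O)}\le C\|h\|_{L^2(\partial\mathcal O)}$. It is unique up to a rigid displacement. Here $(\cdot)^*$ is the nontangential maximal function.

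\begin{lemma}\label{reg}
Assume that $a^a,a^b$ are Lipschitz and $\dist(\Gamma,\Sigma)>0$. Let $v\in H^1_\Gamma(B_0)$ satisfy $\|v\|_{H^1(B_0)}\le1$ and
$$\Big|\int_{B_0}a^Be(v):e(\psi)\Big|\le\|\psi\|_{L^2(B_0)}+\|\gamma_0\psi\|_{L^2(\omega)}\qquad\forall\psi\in H^1_\Gamma(B_0).$$
Then $\|\nabla v\|_{L^2(\Omega^M_\e)}+\sn(v)+\tn(v)\le C\sqrt\e$.
\end{lemma}
\begin{proof}
Let $\mathcal O$ be one of the blocks. Let $\vartheta(x_3)$ be smooth, equal to $1$ near $0$ and to $0$ on $\Gamma$. Take the test field $\vartheta\psi$, $\psi\in H^1(\mathcal O)$, and integrate $a^B(v\odot\nabla\vartheta):e(\psi)$ by parts. This shows that $\vartheta v$ solves a traction problem in $\mathcal O$ with volume and surface forces bounded in $L^2$.

Extend $a^B|_{\mathcal O}$ to a Lipschitz elasticity tensor on $\R^3$ with a large period. Subtract from $\vartheta v$ the solution of the Dirichlet problem in a large ball with the same volume force. That solution is bounded in $H^2(\mathcal O)$ by interior regularity, and the quoted theorem applies to the difference.

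Area on a horizontal section of $\mathcal O$ is a Carleson measure, uniformly in the section. Carleson's inequality therefore gives $\|v(\cdot,t)\|_{H^1(\omega)}\le C$ for small $|t|$, and also for $t=0^\pm$ by weak compactness. We conclude by integrating in $t$ and by the inequality $\|\varpi\phi\|_{L^2(\omega)}\le C\sqrt\e\|\phi\|_{H^1(\omega)}$.
\end{proof}

\section{The cell problem}
\subsection{Admissible data}
The data of a cell are a triple $d=(a,G,F)$. Here $a$ is an elasticity tensor on $Y$, $G$ is a friction bound on $S$ with $0\le G\le M$, and $F$ is a force on $Y^I$ with $|F|\le M$. The distance $|d-d'|$ is that of $L^2(Y)\times L^2(S)\times L^2(Y^I)$. Set
$$J_d(v)=\int_SG\,|[v]_\tau|-\int_{Y^I}F\cdot v,\qquad \Phi_d(v)=\inf_{\rho\in\RR_0}J_d(v+\rho),\qquad \overline F=\int_{Y^I}F.$$

\begin{definition}
The data are admissible, and we write $d\in\D$, if $J_d\ge0$ on $\RR_0$, that is,
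\begin{equation}\label{torque}
\Big|\int_{Y^j}F\cdot\rho\Big|\le\int_{S^j}G\,|\rho|\qquad\forall\rho\in\mathcal R_0^j,\quad j=1,\dots,m.
\end{equation}
For $\lambda>0$ we write $d\in\D_\lambda$ if $J_d(\rho)\ge\lambda\|\rho\|$ on $\RR_0$.
\end{definition}
Both sets are closed. Condition \eqref{torque} is a compatibility condition of the kind introduced by Fichera \cite{Fi}. It holds for every $G$ when $F$ is constant on each inclusion.

\begin{lemma}\label{phi}
Let $d,d'\in\D$ and $v\in\HH$.
\begin{enumerate}
\item $\Phi_d$ is finite, convex, $\RR_0$-invariant and Lipschitz with constant $C$. We have $\Phi_d(0)=0$ and $\Phi_d(v+q)=\Phi_d(v)-\overline F\cdot q$ for $q\in\R^3$. If $v\in K$, then $|\Phi_d(v)|\le C(1+|v|_*)$.
\item For $0<\delta\le1$ there is $\rho\in\RR_0$ with $\|\rho\|\le C\|v\|/\delta$ and $J_d(v+\rho)\le\Phi_d(v)+C\delta\|v\|$.
\item $|\Phi_d(v)-\Phi_{d'}(v)|\le C|d-d'|^{1/2}\|v\|$.
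\item If $d\in\D_\lambda$, the infimum defining $\Phi_d$ is attained. If moreover $v\in K$ and $J_d(v)=\Phi_d(v)$, then $\|v\|\le C_\lambda(1+|v|_*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functional $J_d$ is convex and Lipschitz, and $\Phi_d(0)=0$ by \eqref{torque}. With Lemma \ref{korn} this gives 1.

For 2 we may treat each inclusion separately and assume $v\ne0$. Put $z=[v]_\tau$ and $R=\|v\|/\delta$. Let $\rho\in\mathcal R^j_0$ with $\|\rho\|>R$, and let $\rho'=R\rho/\|\rho\|$. Then $J_d(\rho')\le J_d(\rho)$ by \eqref{torque}. For every vector $b\ne0$,
$$0\le|z+b|-|b|-z\cdot\frac b{|b|}\le\frac{|z|^2}{2|b|}.$$
We apply this with $b=\rho'(y)$ and $b=\rho(y)$, which have the same direction. Lemma \ref{hardy} yields
$$J_d(v+\rho')-J_d(v+\rho)\le\int_{S^j}G\frac{|z|^2}{2|\rho'|}\le C\delta\|v\|.$$
It thus suffices to minimize over $\|\rho\|\le R$.

By 2, $\Phi_{d'}(v)\le\Phi_d(v)+C(\delta+|d-d'|/\delta)\|v\|$, which gives 3. Finally, if $d\in\D_\lambda$, then $J_d(v_0+\rho)\ge\lambda\|\rho\|-C\|v_0\|$ for $v_0\in\HH$, $\rho\in\RR_0$. Together with Lemma \ref{korn} this gives 4.
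\end{proof}

\subsection{The interface law}
For $p\in\R^3$ let $K_p$ be the set of the $Y'$-periodic $v\in K$ with $v=0$ on $\{y_3=0\}$ and $v=p$ on $\{y_3=1\}$. It contains $\zeta^ap$. For $d\in\D$ define
\begin{equation}\label{cell}
W(d,p)=\min_{v\in K_p}\Big(\frac12\int_{Y^*}ae(v):e(v)+\Phi_d(v)\Big).
\end{equation}
By Lemmas \ref{korn} and \ref{phi} the functional is convex, continuous and coercive modulo $\RR_0$. So a minimizer $\chi=\chi(d,p)$ exists. Two minimizers differ by an element of $\RR$, and comparison with $\zeta^ap$ gives $|\chi|_*\le C(1+|p|)$. The stress $\sigma=\sigma(d,p)=ae(\chi)$ is unique and
\begin{equation}\label{cellvi}
\int_{Y^*}\sigma:e(v-\chi)+\Phi_d(v)-\Phi_d(\chi)\ge0\qquad\forall v\in K_p.
\end{equation}
We write $Z(d,p)=(\chi,\sigma)$, an element of $(\HH/\RR)\times L^2(Y)$, with $|Z|^2=|\chi|_*^2+\|\sigma\|^2_{L^2(Y)}$.

The effective traction is defined by $T(d,p)\cdot q=\int_{Y^*}\sigma:e(\zeta^aq)$. Taking $v=\chi\pm(1-\zeta^a-\zeta^b)q^b$ in \eqref{cellvi} gives
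\begin{equation}\label{balance}
\int_{Y^*}\sigma:e(\zeta^aq^a+\zeta^bq^b)=T(d,p)\cdot(q^a-q^b)-\overline F\cdot q^b\qquad\forall q^a,q^b\in\R^3.
\end{equation}
In particular $T$ and $\overline F$ are fixed bounded linear functions of $Z$.

\begin{proposition}\label{law}
The map $Z$ is continuous on $\D\times\R^3$ and Lipschitz in $p$, uniformly in $d$. Moreover
\begin{equation}\label{convex}
c|p'-p|^2\le W(d,p')-W(d,p)-T(d,p)\cdot(p'-p)\le C|p'-p|^2 .
\end{equation}
Thus $T=\nabla_pW$ is Lipschitz and strongly monotone in $p$, uniformly in $d$.
\end{proposition}
\begin{proof}
Let $\chi',\sigma',Z',T'$ correspond to $(d',p')$. Take $v=\chi'+\zeta^a(p-p')$ in \eqref{cellvi}:
\begin{equation}\label{half}
\int_{Y^*}\sigma:e(\chi'-\chi)+\Phi_d(\chi')-\Phi_d(\chi)\ge T\cdot(p'-p).
\end{equation}
Add the same inequality with the roles exchanged. We have $\sigma-\sigma'=a'e(\chi-\chi')+(a-a')e(\chi)$ and $|T-T'|\le C|Z-Z'|$. Korn's and Young's inequalities then give
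\begin{equation}\label{stab}
c|Z-Z'|^2\le C|p-p'|^2+C\|(a-a')e(\chi)\|^2_{L^2}+(\Phi_d-\Phi_{d'})(\chi')+(\Phi_{d'}-\Phi_d)(\chi).
\end{equation}
For $d'=d$ this is the Lipschitz bound. By Lemmas \ref{korn} and \ref{phi}, the last two terms are at most $C|d-d'|^{1/2}(1+|p|+|p'|)$. Continuity follows by dominated convergence.

Now let $d'=d$. By \eqref{half}, the middle term in \eqref{convex} is at least $\frac12\int ae(\chi'-\chi):e(\chi'-\chi)\ge c|p'-p|^2$. The competitor $\chi+\zeta^a(p'-p)$ gives the upper bound.
\end{proof}

The proof does not give Lipschitz dependence on $G$ and $F$. The next lemma replaces it. Its first term on the right will cancel upon summation over the cells.

We call $d:\overline\omega\to\D$ \emph{regular} if $a$ is Lipschitz and $(G,F)$ is the restriction of a $C^{1,1}$ map on $\R^2$, both as functions of $x'$ with values in $L^\infty$. We shall also consider the condition
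\begin{equation}\label{H3}
d(\overline\omega)\subset\D_\lambda\text{ for some }\lambda>0,\qquad\text{or}\qquad G\text{ and }F\text{ do not depend on }x'.
\end{equation}

\begin{lemma}\label{semi}
Let $d$ be regular and $0<\delta=\delta_0\le1$. There is $P:\overline\omega\times\R^3\to\R^2$ with $|P(x,p)|\le C(1+|p|)/\delta$ such that, for $x,x^*\in\overline\omega$ and $p,p^*\in\R^3$,
\begin{multline}\label{semiineq}
c|Z(d(x),p)-Z(d(x^*),p^*)|^2\le(x^*-x)\cdot\big(P(x,p)-P(x^*,p^*)\big)\\
+C|p-p^*|^2+C\big(|x-x^*|^2/\delta+\delta_0\big)(1+|p|+|p^*|)^2 .
\end{multline}
The constants do not depend on $\delta$. Under \eqref{H3} the statement also holds with $\delta=1$, $\delta_0=0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{korn} and \ref{phi}, for each $(x,p)$ we can choose a minimizer $\chi$ with
$$\|\chi\|\le C(1+|p|)/\delta,\qquad J_{d(x)}(\chi)\le\Phi_{d(x)}(\chi)+C\delta_0(1+|p|).$$
On $\D_\lambda$ this is possible with $\delta=1$, $\delta_0=0$. Let $P(x,p)$ be the gradient at $x$ of $J_{d(\cdot)}(\chi)$, the field $\chi$ being frozen. Since $\Phi\le J$, Taylor's formula gives
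$$(\Phi_{d(x^*)}-\Phi_{d(x)})(\chi)\le(x^*-x)\cdot P(x,p)+C\big(|x-x^*|^2/\delta+\delta_0\big)(1+|p|).$$
Insert this and the symmetric inequality in \eqref{stab}. If $G,F$ do not depend on $x'$, the last two terms of \eqref{stab} vanish and we take $P=0$.
\end{proof}

\section{The contact problem for fixed $\e$}
Let $f\in L^2(\Omega)$, and let $a^M_\e$ be an elasticity tensor on $\Omega^M_\e$. The friction bound on the cracks is $G_\e$, and the force on the inclusions is $F_\e/\e$, with $0\le G_\e\le M$ and $|F_\e|\le M$. This is the scaling of \cite{GMO}. The data of the cell $\xi\in\Xi_\e$ are $d_\xi=(\check a^M_\e,\check G_\e,\check F_\e)(\xi+\cdot)$. We write $J_\xi(V)=J_{d_\xi}(V(\xi+\cdot))$, and define $\Phi_\xi$ likewise. Set
\begin{gather*}
\mathbf A^\e(v,w)=\int_{B_\e}a^Be(v):e(w)+\e\int_{\Omega^M_\e\cap\Omega_\e}a^M_\e e(v):e(w),\\
\K_\e=\{v\in H^1_\Gamma(\Omega_\e)\;|\;\check v(\xi+\cdot)\in K\ \ \forall\xi\in\Xi_\e\}.
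\end{gather*}

\noindent{\bf Problem $\mathcal P_\e$:} Minimize over $\K_\e$ the energy
$$\E_\e(v)=\frac12\mathbf A^\e(v,v)+\e^2\sum_{\xi\in\Xi_\e}J_\xi(\check v)-\int_{\Omega_\e^*}f\cdot v .$$
When equality occurs in \eqref{torque}, the free rotations of a minimizing sequence need not stay bounded. We therefore also consider the energy $\widetilde\E_\e$ obtained by replacing $J_\xi$ with $\Phi_\xi$. Its minimizers over $\K_\e$ are called \emph{generalized solutions}.

\subsection{A priori estimates and existence of solutions}
\begin{proposition}\label{exist}
The energy $\E_\e$ is bounded below on $\K_\e$ if and only if $d_\xi\in\D$ for all $\xi\in\Xi_\e$. In that case a generalized solution $u_\e$ exists, $\widetilde\E_\e(u_\e)=\inf_{\K_\e}\E_\e$, and
\begin{equation}\label{apriori}
\|u_\e\|^2_{H^1(B_\e)}+\e^2\sum_\xi|\check u_\e|^2_\xi\le C .
\end{equation}
Every minimizing sequence $v_n$ of $\mathcal P_\e$ satisfies $\mathbf A^\e(v_n-u_\e,v_n-u_\e)\to0$. The solutions of $\mathcal P_\e$ are the generalized solutions with $J_\xi(\check u_\e)=\Phi_\xi(\check u_\e)$ for all $\xi$. They exist if all $d_\xi$ belong to some $\D_\lambda$.
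\end{proposition}
\begin{proof}
Adding a free rotation in one cell preserves $\K_\e$ and changes only the term $J_\xi$ of $\E_\e$. If $J_{d_\xi}(\rho)<0$, the multiples of $\rho$ drive $\E_\e$ to $-\infty$. If all data are admissible, the same observation gives $\inf\E_\e=\inf\widetilde\E_\e$.

By \eqref{layerkorn} and Lemma \ref{phi}, $\widetilde\E_\e(v)\ge\frac14\mathbf A^\e(v,v)-C$ on $\K_\e$, while $\widetilde\E_\e(0)=0$. By Lemma \ref{korn}, a minimizing sequence of $\widetilde\E_\e$ is bounded in $H^1(\Omega_\e)$ after subtraction of free rotations. This gives $u_\e$ and \eqref{apriori}. The minimizer satisfies
\begin{equation}\label{vi}
\mathbf A^\e(u_\e,v-u_\e)+\e^2\sum_{\xi\in\Xi_\e}\big(\Phi_\xi(\check v)-\Phi_\xi(\check u_\e)\big)\ge\int_{\Omega_\e^*}f\cdot(v-u_\e)\qquad\forall v\in\K_\e .
\end{equation}
Hence $\E_\e(v)\ge\widetilde\E_\e(v)\ge\inf\E_\e+\frac12\mathbf A^\e(v-u_\e,v-u_\e)$. The last two assertions follow from $\Phi\le J$ and Lemma \ref{phi}.
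\end{proof}
From now on the data are admissible and $u_\e$ is any generalized solution. By \eqref{vi},
\begin{equation}\label{equil}
\mathbf A^\e(u_\e,\varphi)=\int_\Omega f\cdot\varphi\qquad\text{for all }\varphi\in H^1_\Gamma(\Omega)\text{ vanishing on the cores }\e(\xi+Q),\ \xi\in\Xi_\e.
\end{equation}

\subsection{Comparison with the solutions of the cell problem}
Let $U=\check u_\e$. For $\xi\in\Xi'_\e$ let $(p^b_\xi,p^a_\xi)$ be the mean of $\gamma_\e u_\e$ over $\e\omega_\xi$, and set
$$p_\xi=p^a_\xi-p^b_\xi,\qquad V_\xi=p^b_\xi+\chi(d_\xi,p_\xi),\qquad \sigma_\xi=\sigma(d_\xi,p_\xi).$$
We extend $V_\xi$ and $\sigma_\xi$ periodically in $y'$. We extend $V_\xi$ by $p_\xi^b$ for $y_3<0$ and by $p^a_\xi$ for $y_3>1$. For $\xi\notin\Xi'_\e$ we set $V_\xi=0$ and $\sigma_\xi=0$. Define
\begin{gather*}
X_\xi=|U-V_\xi|_\xi,\\
\beta_\xi=\|U-V_\xi\|_{H^1(N_\xi)}+\sum_{\xi'\sim\xi}\big(|V_{\xi'}-V_\xi|_*+\|\sigma_{\xi'}-\sigma_\xi\|_{L^2(Y)}\big)+\e\|\check f\|_{L^2(C_\xi)}+\mathbf 1_{\xi\notin\Xi'_\e}.
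\end{gather*}

\begin{lemma}\label{local}
There are $\kappa>0$ and $C$, independent of $\e$, such that for every $\xi_0$
$$X_{\xi_0}\le C\sum_\xi e^{-\kappa|\xi-\xi_0|}\beta_\xi .$$
\end{lemma}
\begin{proof}
\emph{Step 1. The test field.} Let $\pi\in C_c^\infty((-\eta,1+\eta)^2)$ be non-negative and such that its translates $\pi_\xi=\pi(\cdot-\xi)$, $\xi\in\Z^2$, sum to $1$. Then $\pi_\xi=1$ on the core $\xi+Q$. In the rescaled layer put
$$V=\sum_\xi\pi_\xi V_\xi,\qquad z=U-V-\mathcal L(U-V).$$
Note that $V=0$ on $C_\xi$ when $\xi\notin\Xi_\e$, so $z$ jumps only across the actual cracks. It vanishes for $y_3\in\{0,1\}$ and equals $U-V_\xi$ on $\xi+Q$. On $C_\xi\cup N_\xi$ we have $V-V_\xi=\sum_{\xi'\ne\xi}\pi_{\xi'}(V_{\xi'}-V_\xi)$. Hence
\begin{equation}\label{z}
|z-(U-V_\xi)|_\xi\le C\beta_\xi .
\end{equation}

For $0<\kappa\le1$ let $\mu_\xi=e^{-\kappa|\xi-\xi_0|}$ and $\mu=\sum_{\xi\in\Z^2}\mu_\xi\pi_\xi$. On $C_\xi$ we have $c\mu_\xi\le\mu\le C\mu_\xi$ and $|\nabla\mu|\le C\kappa\mu_\xi$, and $\mu=\mu_\xi$ on the core. Put $\psi=\mu^2z$. Since all the multipliers are constant on the inclusions,
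\begin{equation}\label{mult}
|\psi|_\xi+|\pi_{\xi'}\psi|_\xi\le C\mu_\xi^2|z|_\xi,\qquad \mu_\xi|z|_\xi\le C|\mu z|_\xi .
\end{equation}

\emph{Step 2. The two variational inequalities.} Let $\sigma^\e=\check a^M_\e e(U)$. Integrals are taken over the rescaled layer without its cracks. On the core, $U-\psi=(1-\mu_\xi^2)U+\mu_\xi^2V_\xi$ is a convex combination, so $U-\psi$ satisfies the constraint. By \eqref{vi} and convexity,
\begin{equation}\label{first}
\int\sigma^\e:e(\psi)\le\sum_{\xi\in\Xi_\e}\mu_\xi^2\big(\Phi_\xi(V_\xi)-\Phi_\xi(U)\big)+C\sum_\xi\mu_\xi^2\beta_\xi|z|_\xi .
\end{equation}
For $\xi\in\Xi'_\e$, the periodic field $\sum_{k\in\Z^2}(\pi_\xi\psi)(\cdot+k)$ vanishes for $y_3\in\{0,1\}$ and equals $\mu_\xi^2(U-V_\xi)$ on $\xi+Q$. Adding it to $\chi(d_\xi,p_\xi)$ gives an element of $K_{p_\xi}$. So \eqref{cellvi} and convexity yield
\begin{equation}\label{second}
\mu_\xi^2\big(\Phi_\xi(V_\xi)-\Phi_\xi(U)\big)\le\int\sigma_\xi:e(\pi_\xi\psi).
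\end{equation}
For $\xi\in\Xi_\e\setminus\Xi'_\e$ we have $V_\xi=0$ and $\beta_\xi\ge1$. By Lemma \ref{phi} and \eqref{z},
\begin{equation}\label{third}
\Phi_\xi(V_\xi)-\Phi_\xi(U)\le C(1+|U|_\xi)\le C\beta_\xi(\beta_\xi+|z|_\xi).
\end{equation}

\emph{Step 3. Conclusion.} On $C_\xi$,
$$\sigma^\e:e(\psi)-\sum_{\xi'\sim\xi}\sigma_{\xi'}:e(\pi_{\xi'}\psi)=\check a^M_\e e(U-V_\xi):e(\psi)-\sum_{\xi'\sim\xi}(\sigma_{\xi'}-\sigma_\xi):e(\pi_{\xi'}\psi).$$
Therefore \eqref{z}--\eqref{third} give
$$\int\check a^M_\e e(z):e(\mu^2z)\le C\sum_\xi\mu_\xi^2\beta_\xi(\beta_\xi+|z|_\xi).$$
The integrand on the left equals $\check a^M_\e e(\mu z):e(\mu z)-\check a^M_\e(z\odot\nabla\mu):(z\odot\nabla\mu)$. Apply \eqref{layerkorn} to $\mu z$ extended by zero, and recall that $\nabla\mu=0$ on the inclusions. The left-hand side is then at least $(c-C\kappa^2)\sum\mu_\xi^2|z|_\xi^2$. Fixing $\kappa$ small, we obtain $\sum\mu_\xi^2|z|_\xi^2\le C\sum\mu_\xi^2\beta_\xi^2$. The lemma follows from $\mu_{\xi_0}=1$ and \eqref{z}.
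\end{proof}

\subsection{The residual in the transmission problem}
Let $d:\omega\to\D$ be measurable. It will be the limit of the cell data. Define
\begin{gather*}
\Delta_\e^2=\sum_{\xi\in\Xi'_\e}\ \sum_{\xi'\sim\xi}\int_{\e\omega_\xi}|Z(d_{\xi'},p_\xi)-Z(d(x'),p_\xi)|^2dx',\\
I_\e=\Delta_\e+\sqrt\e\big(\sn(u_\e)+\|f\|_{L^2(\Omega^M_\e)}\big).
\end{gather*}
For $t\in\{0,\e\}$ and $v,\varphi\in H^1_\Gamma(B_t)$ set
$$\mathbf B_t(v;\varphi)=\int_{B_t}\big(a^Be(v):e(\varphi)-f\cdot\varphi\big)+\int_\omega\big(T(d,\jp v_t)\cdot\jp\varphi_t-\overline F\cdot\varphi^b\big)\,dx',$$
where $\overline F=\overline F(x')$ corresponds to $d(x')$.

\begin{proposition}\label{residual}
There are non-negative sequences $X',X''$ such that
\begin{equation}\label{split}
X_\xi\le X'_\xi+\varpi_\xi X''_\xi,\qquad \|X'\|_\e\le CI_\e,\qquad \|X''\|_\e\le C\big(I_\e+\sqrt\e+\tn(u_\e)\big).
\end{equation}
For every $\varphi\in H^1_\Gamma(B_\e)$,
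\begin{equation}\label{res}
|\mathbf B_\e(u_\e;\varphi)|\le C\Big(I_\e\|\varphi\|_{H^1(B_\e)}+\sqrt\e\,\sn(\varphi)+\big(\sqrt\e+\tn(u_\e)\big)\tn(\varphi)\Big).
\end{equation}
\end{proposition}
\begin{proof}
For $\xi\in\Xi''_\e$, Poincar\'e's inequality and Proposition \ref{law} give
$$\beta_\xi\le C\sum_{\xi'\sim\xi}\big(\|\nabla U\|_{L^2(N_{\xi'})}+|Z(d_{\xi'},p_\xi)-Z(d_\xi,p_\xi)|\big)+\e\|\check f\|_{L^2(C_\xi)}.$$
By \eqref{st}, this part of $\beta$ has norm at most $CI_\e$. The other cells lie within $C\e$ of $\partial\omega$, and there
$$\beta_\xi\le C+C\sum_{\xi'\sim\xi}n_{\xi'}(u_\e)+\e\|\check f\|_{L^2(C_\xi)}.$$
This part has norm at most $C(I_\e+\sqrt\e+\tn(u_\e))$. For such $\xi$ we also have $e^{-\kappa|\xi-\xi_0|}\le C\varpi_{\xi_0}e^{-\kappa|\xi-\xi_0|/2}$. Now \eqref{split} follows from Lemma \ref{local} and Young's inequality for convolutions.

Extend $\varphi$ to the layer by $\mathcal L$ and use \eqref{equil}:
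\begin{equation}\label{tested}
\Big|\int_{B_\e}\big(a^Be(u_\e):e(\varphi)-f\cdot\varphi\big)+\e^2\sum_\xi\int_{C_\xi}\sigma^\e:e(\mathcal L\check\varphi)\Big|\le C\sqrt\e\|f\|_{L^2(\Omega^M_\e)}\|\varphi\|_{H^1(B_\e)}.
\end{equation}
We transform the sum into the interface term of $\mathbf B_\e$ in four steps.
\begin{enumerate}
\item Replace $\sigma^\e$ by $\sigma_\xi$. The error is at most $C\e^2\sum X_\xi n_\xi(\varphi)$. By \eqref{split}, \eqref{st} and \eqref{apriori}, this is bounded by the right-hand side of \eqref{res}. Only the indices in $\Xi'_\e$ remain.
\item Replace $\mathcal L\check\varphi$ by $\zeta^aq^a_\xi+\zeta^bq^b_\xi$, where $(q^b_\xi,q^a_\xi)$ is the mean of $\gamma_\e\varphi$ over $\e\omega_\xi$. The error is at most $C\e^2\sum(1+|p_\xi|)\|\nabla\check\varphi\|_{L^2(N_\xi)}\le C\sqrt\e\,\sn(\varphi)$. With $\overline F_\xi$ corresponding to $d_\xi$, \eqref{balance} turns the sum into
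$$\sum_{\xi\in\Xi'_\e}\int_{\e\omega_\xi}\big(T(d_\xi,p_\xi)\cdot\jp\varphi_\e-\overline F_\xi\cdot\varphi^b\big)\,dx'.$$
\item Replace $d_\xi$ by $d(x')$, and then $p_\xi$ by $\jp{u_\e}_\e(x')$. The error is at most $C(\Delta_\e+\sqrt\e\,\sn(u_\e))\|\varphi\|_{H^1(B_\e)}$.
\item Add the same integrand over the cells $\xi\notin\Xi'_\e$. Since $|T(d,p)|\le C(1+|p|)$, the error is at most $C(\sqrt\e+\tn(u_\e))\tn(\varphi)$.
\end{enumerate}
With \eqref{tested}, this proves \eqref{res}.
\end{proof}

\section{Main result}
\subsection{Hypotheses on the data}
Let $d_\e(x')=d_\xi$ for $x'\in\e\omega_\xi$, $\xi\in\Xi_\e$. We consider two hypotheses.
\begin{itemize}
\item[(H1)] All $d_\xi$ belong to $\D$, and there is a measurable $d$ with $\int_{\omega\setminus\Lambda_\e}|d_\e-d|^2dx'\to0$.
\item[(H2)] $d_\xi=d(\e\xi)$ for a regular map $d:\overline\omega\to\D$. The tensors $a^a,a^b$ are Lipschitz, $f\in L^\infty(\Omega)$, and $\dist(\Gamma,\Sigma)>0$.
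\end{itemize}
Clearly (H2) implies (H1), and (H1) implies $d(x')\in\D$ a.e. By Proposition \ref{exist} the requirement $d_\xi\in\D$ cannot be weakened.

The hypotheses of \cite[Theorem 6.1]{GMO} imply (H1). Indeed, their smallness condition, applied to a free rotation in one cell, bounds the torque by half of the friction torque. So in that theorem $d_\xi\in\D_\lambda$ for a fixed $\lambda$ and all small $\e$.

\begin{lemma}\label{delta}
Under {\rm(H1)}, $\Delta_\e\to0$. Under {\rm(H2)},
\begin{equation}\label{d1}
\Delta_\e^2\le C\big(\e+\sqrt\e\,\tn(u_\e)\big).
\end{equation}
Under {\rm(H2)} and \eqref{H3},
\begin{equation}\label{d2}
\Delta_\e^2\le C\big(\e\,\sn(u_\e)^2+\e^2+\e^{3/2}\tn(u_\e)\big).
\end{equation}
\end{lemma}
\begin{proof}
Assume (H1). By \eqref{block} and \eqref{apriori}, $\e^2\sum|p_\xi|^4\le C$. So for $R\ge1$ the cells with $|p_\xi|>R$ contribute at most $C/R^2$ to $\Delta_\e^2$. For each $k\sim0$, $d_\e(\cdot+\e k)\to d$ in measure, by continuity of translations. By Proposition \ref{law}, the functions
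$$\sup_{|p|\le R}|Z(d_\e(\cdot+\e k),p)-Z(d,p)|$$
are bounded and tend to $0$ in measure. Hence $\Delta_\e\to0$.

Assume (H2). For $s,t\in[-1,1]^2$ put
$$\Theta(s,t)=\e^2\sum_{\xi\in\Xi'_\e}\big|Z\big(d(\e\xi+\e s),p_\xi\big)-Z\big(d(\e\xi+\e t),p_\xi\big)\big|^2 .$$
Then $\Delta_\e^2\le9\sup\Theta$. By the triangle inequality it suffices to treat $t=s+h\mathbf e_i$, with $i\in\{1,2\}$ and $0<h\le2$. Write $\xi^\pm=\xi\pm3\mathbf e_i$ and $P_\xi=P(\e\xi+\e s,p_\xi)\cdot\mathbf e_i$.

Suppose that $\xi,\xi^+\in\Xi'_\e$. Apply \eqref{semiineq} to the two steps
$$(\e\xi+\e s,p_\xi)\longrightarrow(\e\xi+\e t,p_\xi)\longrightarrow(\e\xi^++\e s,p_{\xi^+}).$$
Multiply the second inequality by $h/(3-h)\le2$ and add it to the first. The value of $P$ at the middle point cancels. So $c$ times the term of index $\xi$ in the sum is at most
$$h\e(P_\xi-P_{\xi^+})+C|p_\xi-p_{\xi^+}|^2+C(\e^2/\delta+\delta_0)(1+|p_\xi|+|p_{\xi^+}|)^2.$$
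If $\xi^+\notin\Xi'_\e$, we use the first step alone, together with the bound on $P$.

On summation the terms $P_\xi$ cancel, except when $\xi^+$ or $\xi^-$ is outside $\Xi'_\e$. These cells lie within $C\e$ of $\partial\omega$. By the Cauchy--Schwarz inequality, the sum of $\e^2(1+|p_\xi|)$ over them is at most $C(\e+\sqrt\e\,\tn(u_\e))$. Poincar\'e's inequality and \eqref{st} give $\e^2\sum|p_\xi-p_{\xi^+}|^2\le C\e\,\sn(u_\e)^2$. Thus
$$\Delta_\e^2\le C\Big(\e\,\sn(u_\e)^2+\frac{\e^2}\delta+\delta_0+\frac\e\delta\big(\e+\sqrt\e\,\tn(u_\e)\big)\Big).$$
Take $\delta=\delta_0=\e$ for \eqref{d1}, and $\delta=1$, $\delta_0=0$ for \eqref{d2}.
\end{proof}

\subsection{The limit problem}
By \eqref{convex} and \eqref{block}, the functional
$$\E(v)=\int_{B_0}\Big(\frac12a^Be(v):e(v)-f\cdot v\Big)+\int_\omega\big(W(d,\jp v_0)-\overline F\cdot v^b\big)\,dx'$$
has a unique minimizer $u$ in $H^1_\Gamma(B_0)$. It is characterized by $\mathbf B_0(u;\varphi)=0$ for all $\varphi\in H^1_\Gamma(B_0)$. This is the elasticity system in the two blocks with the transmission conditions
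\begin{equation}\label{trans}
a^ae(u)\,\mathbf e_3=T(d,\jp u_0),\qquad a^be(u)\,\mathbf e_3=T(d,\jp u_0)+\overline F\qquad\text{on }\Sigma .
\end{equation}

Let $\mathcal S(x')\subset\HH$ be the set of the fields $u^b(x')+\chi$, where $\chi$ minimizes \eqref{cell} for $(d(x'),\jp u_0(x'))$. Let $\mathcal S_J(x')$ be its subset on which $J_{d(x')}=\Phi_{d(x')}$. Both sets are closed and convex. For $\widehat u(x')\in\mathcal S(x')$ put
$$E_\e(x')=|\T u_\e(x')-\widehat u(x')|_* .$$
This does not depend on the choice of $\widehat u$. It controls the displacement of the matrix and the strain in the whole cell.

\begin{theorem}\label{main}
Assume {\rm(H1)}, and let $u_\e$ be any generalized solutions. Then, for the whole sequence,
\begin{equation}\label{conv}
\|u_\e-u\|_{H^1(B_\e)}\to0,\qquad \int_\omega\dist_{\HH}\big(\T u_\e(x'),\mathcal S(x')\big)^2dx'\to0,\qquad \inf_{\K_\e}\E_\e\to\E(u).
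\end{equation}
In particular $E_\e\to0$ in $L^2(\omega)$. Suppose in addition that all $d_\xi$ belong to a fixed $\D_\lambda$ and that $u_\e$ solves $\mathcal P_\e$. Then $\T u_\e$ is bounded in $L^2(\omega;\HH)$, rigid displacements included, and $\mathcal S$ can be replaced by $\mathcal S_J$.
\end{theorem}
\begin{proof}
\emph{Step 1. The blocks.} Put $r_\e=\|\nabla u\|_{L^2(\Omega^M_\e)}$, so that $r_\e\to0$. For $\varphi\in H^1_\Gamma(B_\e)$ let $\widetilde\varphi\in H^1_\Gamma(B_0)$ be its extension by reflection across $\{x_3=\e\}$. Then
\begin{equation}\label{refl}
\begin{gathered}
\|\nabla\widetilde\varphi\|_{L^2(\Omega^M_\e)}\le\sn(\varphi),\qquad \|\widetilde\varphi\|_{L^2(\Omega^M_\e)}\le C\sqrt\e\|\varphi\|_{H^1(B_\e)},\\
\|\gamma_0\widetilde\varphi-\gamma_\e\varphi\|_{L^2(\omega)}\le\sqrt\e\,\sn(\varphi),\qquad \|\gamma_0u-\gamma_\e u\|_{L^2(\omega)}\le\sqrt\e\,r_\e .
\end{gathered}
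\end{equation}
Since $\mathbf B_0(u;\widetilde\varphi)=0$ and $T$ is Lipschitz, we get
\begin{equation}\label{res0}
|\mathbf B_\e(u;\varphi)|\le C(r_\e+\sqrt\e)\,\sn(\varphi)+C\sqrt\e\big(r_\e+\|f\|_{L^2(\Omega^M_\e)}\big)\|\varphi\|_{H^1(B_\e)}.
\end{equation}
Let $w=u_\e-u$ on $B_\e$. Strong monotonicity and \eqref{block} give $c\|w\|^2_{H^1(B_\e)}\le\mathbf B_\e(u_\e;w)-\mathbf B_\e(u;w)$. By \eqref{st}, $\tn(u_\e)\tn(w)\le C\sqrt\e\|w\|_{H^1(B_\e)}$. So \eqref{res} and \eqref{res0} yield
\begin{equation}\label{basic}
\|w\|_{H^1(B_\e)}\le C(\Delta_\e+\sqrt\e+r_\e),
\end{equation}
which tends to $0$ by Lemma \ref{delta}.

\emph{Step 2. The layer.} On $\e\omega_\xi$ with $\xi\in\Xi'_\e$, Proposition \ref{law} gives
$$E_\e\le X_\xi+|Z(d_\xi,p_\xi)-Z(d,p_\xi)|+C|(p^b_\xi,p^a_\xi)-\gamma_\e u_\e|+C|\gamma_\e u_\e-\gamma_0u|.$$
On the other cells $E_\e\le X_\xi+C(1+|\gamma_\e u_\e|)+C|\gamma_\e u_\e-\gamma_0u|$, and $\varpi\ge c$ there. By \eqref{split}, for every open $\omega'\subset\omega$,
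\begin{equation}\label{layer}
\|E_\e\|_{L^2(\omega')}\le C\big(I_\e+\|\gamma_\e w\|_{L^2(\omega)}+\sqrt\e\,r_\e\big)+C\big(\sqrt\e+\tn(u_\e)\big)\sup_{\omega'}\varpi .
\end{equation}
Hence $E_\e\to0$ in $L^2(\omega)$.

\emph{Step 3. The rigid displacements and the energy.} It suffices to show that every subsequence has a further subsequence along which the remaining limits hold. We may thus assume that $E_\e$ is dominated in $L^2(\omega)$, and that for a.e.\ $x'$
$$E_\e(x')\to0,\qquad d_\e(x')\to d(x'),\qquad \e\|\T f(x')\|_{L^2(Y)}\to0.$$
Fix such a point, omit it from the notation, and write $U_\e=\T u_\e(x')$. Let $\theta\in C_c^\infty(Y)$ equal $1$ on $Q$. In \eqref{vi}, change $u_\e$ only in the cell of $x'$, into $U_\e+\theta(\widehat u-U_\e)$. This gives
$$\Phi_{d_\e}(U_\e)\le\Phi_{d_\e}(\widehat u)+C\big(|U_\e|_*+\e\|\T f\|_{L^2(Y)}\big)E_\e .$$
The sequence $U_\e$ converges modulo the finite-dimensional space $\RR$. It is bounded modulo $\RR_0$ by Lemma \ref{korn}, hence relatively compact in $\HH/\RR_0$. Each cluster point has the form $\widehat u+r\in K$ with $r\in\RR$. By Lemma \ref{phi} it satisfies $\Phi_d(\widehat u+r)\le\Phi_d(\widehat u)$. Since $\widehat u$ is a minimizer, equality holds and $\widehat u+r\in\mathcal S$. Therefore
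$$\dist(U_\e,\mathcal S)\to0,\qquad \Phi_{d_\e}(U_\e)\to\Phi_d(\widehat u).$$
Both sequences are bounded in absolute value by $C(1+|\gamma_0u|+E_\e)$, so they converge in $L^2(\omega)$.

The elastic energies converge by Steps 1 and 2. The incomplete cells contribute at most $C\|X\|_\e^2\to0$, and the work of $f$ in the layer tends to $0$ by \eqref{apriori}. Thus $\widetilde\E_\e(u_\e)\to\E(u)$, and \eqref{conv} is proved.

Under the additional assumptions, $J_{d_\e}(U_\e)=\Phi_{d_\e}(U_\e)$. Lemma \ref{phi} then gives $\|U_\e\|\le C(1+|\gamma_0u|+E_\e)$. The same argument applies in $\HH$ itself, and the equality $J=\Phi$ passes to the cluster points.
\end{proof}

\begin{remark}
In the setting of \cite{GMO}, the weak cluster points of $\T u_\e$ therefore belong to $L^2(\omega;\HH)$. By convexity they take values in $\mathcal S_J(x')$ a.e. So the limit measures of \cite[Theorem 6.1]{GMO} that describe the rigid displacements have densities in $L^2(\omega)$. If $\mathcal S_J(x')$ is a single point for a.e.\ $x'$, then $\T u_\e$ converges strongly in $L^2(\omega;\HH)$.
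\end{remark}

\subsection{Error estimates}
\begin{theorem}\label{rates}
Assume {\rm(H2)}, and let $u_\e$ be any generalized solutions. Then
\begin{equation}\label{rate1}
\|u_\e-u\|_{H^1(B_\e)}+\|E_\e\|_{L^2(\omega)}\le C\sqrt\e .
\end{equation}
If \eqref{H3} also holds, then for every open $\omega'\Subset\omega$
\begin{equation}\label{rate2}
\|u_\e-u\|_{L^2(B_\e)}+\|\gamma_\e u_\e-\gamma_0u\|_{L^2(\omega)}\le C\e,\qquad \|E_\e\|_{L^2(\omega')}\le C_{\omega'}\,\e .
\end{equation}
\end{theorem}
Note that \eqref{H3} holds automatically when no inclusion is a solid of revolution.
\begin{proof}
\emph{Step 1. The energy estimate.} The tractions \eqref{trans} belong to $L^2(\omega)$, so Lemma \ref{reg} gives $r_\e+\sn(u)+\tn(u)\le C\sqrt\e$. Hence, with $w=u_\e-u$,
$$\sn(u_\e)+\tn(u_\e)\le C\big(\sqrt\e+\|w\|_{H^1(B_\e)}\big).$$
By \eqref{basic} and \eqref{d1}, $\|w\|^2_{H^1(B_\e)}\le C\big(\e+\sqrt\e\|w\|_{H^1(B_\e)}\big)$. It follows that
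$$\|w\|_{H^1(B_\e)}+\sn(u_\e)+\tn(u_\e)+I_\e\le C\sqrt\e .$$
With \eqref{layer} this proves \eqref{rate1}. Under \eqref{H3}, estimate \eqref{d2} and $\|f\|_{L^2(\Omega_\e^M)}\le C\sqrt\e$ now give $I_\e\le C\e$.

\emph{Step 2. Linearization of the interface law.} At points where $\jp w_\e\ne0$ put
$$n=\frac{\jp w_\e}{|\jp w_\e|},\qquad \tau=\frac{T(d,\jp{u_\e}_\e)-T(d,\jp u_\e)}{|\jp w_\e|},\qquad H=(\tau\cdot n)\,\mathrm{Id}+\tau\otimes n-n\otimes\tau .$$
Elsewhere put $H=\mathrm{Id}$. By Proposition \ref{law}, $|H|\le C$ and $Hq\cdot q\ge c|q|^2$. Since $Hn=\tau$,
\begin{equation}\label{lin}
\int_{B_\e}a^Be(w):e(\varphi)+\int_\omega H\jp w_\e\cdot\jp\varphi_\e=\mathbf B_\e(u_\e;\varphi)-\mathbf B_\e(u;\varphi)\qquad\forall\varphi\in H^1_\Gamma(B_\e).
\end{equation}

\emph{Step 3. Duality.} Let $h\in L^2(B_\e)$ and $k\in L^2(\omega;\R^6)$ have norms at most $1$. By the Lax--Milgram theorem there is $\varphi\in H^1_\Gamma(B_0)$, with $\|\varphi\|_{H^1(B_0)}\le C$, such that
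$$\int_{B_0}a^Be(\psi):e(\varphi)+\int_\omega H\jp\psi_0\cdot\jp\varphi_0=\int_{B_\e}h\cdot\psi+\int_\omega k\cdot\gamma_0\psi\qquad\forall\psi\in H^1_\Gamma(B_0).$$
Lemma \ref{reg} gives $\|\nabla\varphi\|_{L^2(\Omega^M_\e)}+\sn(\varphi)+\tn(\varphi)\le C\sqrt\e$. By \eqref{res}, \eqref{res0} and Step 1, the right-hand side of \eqref{lin} is at most $C\e$ in absolute value.

Now take $\psi=\widetilde w$. By \eqref{refl} and the bounds just obtained,
$$\int_{\Omega^M_\e}|\nabla\widetilde w||\nabla\varphi|+\|\gamma_0\widetilde w-\gamma_\e w\|_{L^2(\omega)}+\|\gamma_0\varphi-\gamma_\e\varphi\|_{L^2(\omega)}\le C\e .$$
So $\int_{B_\e}h\cdot w+\int_\omega k\cdot\gamma_\e w$ differs from the left-hand side of \eqref{lin} by at most $C\e$. Therefore $\|w\|_{L^2(B_\e)}+\|\gamma_\e w\|_{L^2(\omega)}\le C\e$. Estimates \eqref{refl} and \eqref{layer} complete the proof of \eqref{rate2}, since $\varpi$ is exponentially small on $\omega'$.
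\end{proof}
We do not know whether \eqref{rate2} remains true without \eqref{H3}.

\subsection{Optimality for a homogeneous matrix with heavy inclusions}
We finally show that both rates are attained. The hypotheses below allow inclusions of any shape under gravity, with arbitrary gaps and friction bounds.

\begin{proposition}\label{sharp}
Assume {\rm(H2)} with $d$ independent of $x'$, $a$ constant on $Y^0$, $\overline F\ne0$, $f=0$ and $\Gamma=\omega\times\{-L\}$. Then for small $\e$
$$\|u_\e-u\|_{H^1(\Omega^b)}\ge c\sqrt\e,\qquad \|u_\e-u\|_{L^2(\Omega^b)}\ge c|\Lambda_\e| .$$
For the triangle $\omega=\{0<x_2<x_1<1\}$ we have $|\Lambda_\e|\ge\e/4$.
\end{proposition}
\begin{proof}
\emph{Step 1. The traction on the lower face of the cell is never constant.} Let $\mathcal X$ be the space of smooth $Y'$-periodic fields supported in $\{|y_3|<\eta\}$. Let $\mathcal X_0$ be the subspace of those with mean zero on $\{y_3=0\}$. Put $\ell(p,\psi)=\int_{Y^*}\sigma(d,p):e(\psi)$. We claim that for no $p$ does $\ell(p,\cdot)$ vanish on $\mathcal X_0$.

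Otherwise there is $b\in\R^3$ with $\ell(p,\psi)=-b\cdot\int_{Y'}\psi(y',0)\,dy'$ on $\mathcal X$. By ellipticity we can choose $q\in\R^3$ with $a(q\odot\mathbf e_3)\mathbf e_3=b$. The field $\chi-y_3q$ then has zero trace and zero traction on $\{y_3=0\}$. Extended by zero, it solves an elliptic system with constant coefficients in the connected open set $Y^0\cup(Y'\times(-1,0])$. It is analytic, hence zero. So $\sigma$ is constant on $Y^0$, and \eqref{balance} with $q^a=q^b$ gives $\overline F=0$, a contradiction.

\emph{Step 2. The bound in $H^1$.} Take $p$ in the essential range of $\jp u_0$. By Step 1 and continuity in $p$, there are $\psi\in\mathcal X_0$ and $\phi\in C_c^\infty(\omega)$ with
$$c_1=\int_\omega\phi\,\ell(\jp u_0,\psi)\,dx'\ne0.$$
Use $\varphi_\e(x)=\phi(x')\psi(x/\e)$ in \eqref{equil}. After unfolding, the integral over the layer tends to $c_1$ by Theorem \ref{main}. Thus $\int_{\Omega^b}a^be(u_\e):e(\varphi_\e)\to-c_1$. The trace of $\varphi_\e$ on $\Sigma$ tends weakly to $0$ in $L^2$, so the limit problem gives $\int_{\Omega^b}a^be(u):e(\varphi_\e)\to0$. Since $\|\nabla\varphi_\e\|_{L^2(\Omega^b)}\le C/\sqrt\e$, the first bound follows.

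\emph{Step 3. The bound in $L^2$.} Let $\vartheta(x_3)$ be smooth, equal to $0$ near $-L$ and to $1$ for $x_3\ge-L/2$. Take $v=u_\e\pm\vartheta\overline F$ in \eqref{vi}, and $\varphi=\vartheta\overline F$ in the limit problem. For $w=u_\e-u$ we find
$$\int_{\Omega^b}a^be(w):e(\vartheta\overline F)=-|\Lambda_\e|\,|\overline F|^2 .$$
Next let $\vartheta_1(x_3)$ be smooth, equal to $1$ for $x_3\le-L/2$ and to $0$ for $x_3\ge-L/4$. Testing both problems with $\vartheta_1^2w$ gives
$$\|e(w)\|_{L^2(\omega\times(-L,-L/2))}\le C\|w\|_{L^2(\Omega^b)}.$$
The last two relations yield the second bound. For the triangle, $\Lambda_\e$ contains $\lfloor1/\e\rfloor$ half cells along the diagonal.
\end{proof}

\end{document}
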